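\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\begin{frontmatter}
\title{\bf How far can a Modified Uncertainty Principle imitate Polymer Quantization?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Majumder and Sen (2012) observed that a commutator with a term linear in momentum reproduces the leading polymer corrections, of second order in the polymer length $\mu$, to the thermodynamics of the ideal gas and the harmonic oscillator. We determine how far this agreement can go for general algebras $[x,p]=if(p)$ with $f=1-ap+\ldots$ and $a\neq0$. For every $a$ we give an explicit algebra that reproduces the polymer gas exactly, and the excitation energies, entropy and heat capacity of all polymer oscillators through order $\mu^6$. Order $\mu^8$ can be reached if and only if $a^2/\mu^2=(\sqrt{1181}-5)/85$, and order $\mu^{10}$ is impossible. Beyond perturbation theory, a continuum of algebras with $a\neq0$ has exactly the polymer spectrum at any one prescribed frequency. Exact agreement at two frequencies forces the theory to be polymer quantum mechanics itself.
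\end{abstract}
\end{frontmatter}

\section*{Introduction}
Gravitational limits on localization have been discussed since the work of Mead \cite{mead}. They are usually modelled by a Generalized Uncertainty Principle (GUP), in which the commutator of position and momentum acquires a quadratic term \cite{kempf}. The Modified Uncertainty Principle (MUP) of Ali, Das and Vagenas \cite{adv} has a linear term as well. In one dimension, with $\hbar=1$, it reads
\begin{equation}\label{mup}
[x,p]=i\,(1-2\alpha p+4\alpha^2p^2).
\end{equation}
Polymer Quantization \cite{asht}, which comes from Loop Quantum Gravity, instead places the particle on a lattice of spacing $\mu$, with kinetic energy $(1-\cos\mu k)/m\mu^2$. Its thermodynamics was studied in \cite{poly,gas}.

Majumder and Sen \cite{ms} kept the linear term of (\ref{mup}) and computed the leading corrections for the particle in a box and the harmonic oscillator. They found the polymer corrections of order $\mu^2$, up to numerical factors, and asked whether the two frameworks are connected at a deeper level. Part of the answer is known. Polymer quantum mechanics has its own uncertainty relation \cite{hhs}, and it can be rewritten exactly as a deformed algebra that is even in $p$ \cite{gnv}. It has been compared with the quadratic GUP in \cite{bv,bgm}. A theory with a minimal position uncertainty cannot be mapped to a polymer-like one by a unitary operator that identifies the position operators \cite{sb}, although this does not exclude equal energy spectra. The second-order oscillator spectrum with linear and quadratic terms is given in \cite{bdm}. These works leave open how closely an algebra with a linear term can follow polymer physics, and which spectral data single out the polymer theory.

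We consider all algebras
\begin{equation}\label{alg}
[x,p]=if(p),\qquad f(p)=1-ap+bp^2+\ldots,
\end{equation}
with $f$ smooth and positive on an open interval $J\ni0$, and we take $H=p^2/2m+V(x)$. The wave number $k(p)=\int_0^p dp'/f(p')$ ranges over an interval $(k_-,k_+)$ of length $\Lambda\le\infty$. On $L^2(k_-,k_+)$ we have the usual representation \cite{hsw,bpw}
\begin{equation}
x=i\frac{d}{dk},\qquad \frac{p^2}{2m}=T(k),\qquad T(0)=T'(0)=0,\quad T''(0)=\frac1m ,
\end{equation}
where $T$ is strictly monotone on each side of $k=0$. We define $H$ by its quadratic form and allow two kinds of boundary condition. In the \emph{Dirichlet realization} wave functions vanish at the ends, which gives $\Delta x\ge\pi/\Lambda$ \cite{bpw}. In a \emph{lattice realization} $\Lambda<\infty$ and $\psi(k_+)=e^{i\theta}\psi(k_-)$, so the spectrum of $x$ is a lattice of spacing $2\pi/\Lambda$. The superselection sectors of the polymer theory are the lattice realizations of \cite{gnv}
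\begin{equation}
f_P(p)=\sqrt{1-\mu^2p^2/4},\qquad |p|<2/\mu .
\end{equation}
The label $P$ always refers to this theory.

In this Letter we compare (\ref{alg}) with the polymer theory for a box, one harmonic oscillator, two harmonic oscillators and an anharmonic oscillator. We pay most attention to the excitation energies $E_n-E_0$, since a common shift of the levels changes neither the entropy nor the heat capacity. Our main conclusions are Results \ref{r2}, \ref{r3} and \ref{r4}: the best possible order of agreement with $a\ne0$ is $\mu^8$, one oscillator can be imitated exactly, and two cannot.

\section*{Particle in a box}
At energy $p^2/2m$ the propagating waves are $e^{ik(p)x}$ and $e^{ik(-p)x}$. As in \cite{ms}, we require a superposition of the two waves to vanish at $x=0$ and $x=L$. This gives
\begin{equation}\label{box}
[k(p)-k(-p)]\,L=2\pi n .
\end{equation}
In the bulk there are $L\,dk/2\pi$ states in an interval $dk$, so the one-particle partition function of the gas is \cite{fityo}
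\begin{equation}
Z(\beta)=\frac{L}{2\pi}\int_0^\infty e^{-\beta p^2/2m}\left[\frac1{f(p)}+\frac1{f(-p)}\right]dp ,
\end{equation}
where $1/f=0$ outside $J$. By uniqueness of the Laplace transform, $Z=Z^P$ at all temperatures if and only if
\begin{equation}\label{shear}
\frac1{f(p)}+\frac1{f(-p)}=\frac2{f_P(p)}
\end{equation}
almost everywhere. The solutions on a symmetric interval are
\begin{equation}\label{family}
f=\frac{f_P}{1+g},\qquad g\ \text{smooth and odd on }(-2/\mu,2/\mu),\quad |g|<1 ,
\end{equation}
and $a=g'(0)$ is arbitrary. This is the momentum-space version of the shear that relates classical potentials with equal periods \cite{dorignac,asorey}. For these algebras $k(p)-k(-p)=(4/\mu)\arcsin(\mu p/2)$. When $L$ is a multiple of $\mu$, equation (\ref{box}) therefore gives the exact polymer levels
\begin{equation}
E_n=\frac{1}{m\mu^2}\left(1-\cos\frac{n\pi\mu}{L}\right),\qquad 0<n<L/\mu .
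\end{equation}
With $t=\beta/m\mu^2$ we get $Z=(L/\mu)e^{-t}I_0(t)$, where $I_j$ are the modified Bessel functions. For ${\cal N}$ spinless Maxwell--Boltzmann particles the entropy, internal energy and heat capacity are
\begin{gather}
S={\cal N}k_B\left[1+\ln\frac{L\,I_0(t)}{{\cal N}\mu}-t\,\frac{I_1(t)}{I_0(t)}\right],\\
U=\frac{\cal N}{m\mu^2}\left[1-\frac{I_1(t)}{I_0(t)}\right],\qquad
C_V={\cal N}k_B\,t^2\frac{d}{dt}\frac{I_1(t)}{I_0(t)} .
\end{gather}

\begin{result}\label{r1}
An algebra has the thermodynamics of the polymer ideal gas if and only if it satisfies (\ref{shear}). The algebras (\ref{family}) do so with an arbitrary linear term, and they also have the polymer box spectrum.
\end{result}

The densities of states coincide, so the agreement extends to Bose and Fermi statistics. The gas thus leaves a whole odd function undetermined.

\section*{Harmonic Oscillator}
We now take $V=m\omega^2x^2/2$ and put
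\begin{equation}
y=\frac{\mu p}{2},\qquad q=\frac{\mu k}{2},\qquad f(p)=F(y),\qquad h=\frac{m\omega\mu^2}{4},\qquad s=\frac{4a^2}{\mu^2}.
\end{equation}
Then $dy/dq=F(y)$, $s=F'(0)^2$ and $E_n=\omega e_n/h$, where
\begin{equation}\label{schr}
-\frac{h^2}{2}\psi''(q)+\frac{y(q)^2}{2}\,\psi(q)=e_n\psi(q).
\end{equation}
The polymer theory has $F=\Phi\equiv\sqrt{1-y^2}$ and $y=\sin q$, so that (\ref{schr}) is Mathieu's equation.

We first let $\mu\to0$ with $F$, $m$ and $\omega$ fixed. We say that an algebra \emph{agrees through order $\mu^{2r}$}, where $r\ge1$, if for every $n$
\begin{equation}
\delta_n\equiv(E_n-E_0)-(E_n^P-E_0^P)={\cal O}(\mu^{2r+2}).
\end{equation}
This property does not depend on $m$ or $\omega$.

We use the Bohr--Sommerfeld rule to all orders, in the following form \cite{simon,sjo,cdv}. The potential in (\ref{schr}) has a non-degenerate minimum at $q=0$ and is bounded away from zero outside any neighbourhood of it. Each $e_n$ then has a complete asymptotic expansion in $h$, which depends only on the Taylor series of the potential at the minimum. This expansion is the formal solution of
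\begin{equation}\label{bs}
W(e,h)\equiv W_0(e)+h^2W_2(e)+h^4W_4(e)+\ldots=h\left(n+\tfrac12\right),
\end{equation}
where the WKB actions $W_{2j}$ are smooth at $e=0$ and $W_0(0)=0$. The first three are collected in \cite{dorignac}. After the substitution $dq=dy/F$ they become
\begin{gather}
W_0'=\av{1/F},\qquad W_2=-\frac1{24}\,\partial_e^2\av{y^2F},\nonumber\\
W_4=\frac1{480}\,\partial_e^3\av{F\,((yF)')^2}-\frac1{1152}\,\partial_e^4\av{y^2F^2(yF)'},
\end{gather}
where $\av{G}=\frac1{2\pi}\int_0^{2\pi}G(\sqrt{2e}\sin\varphi)\,d\varphi$.

Let $z=y^2$, and let $[G]_j$ be the Taylor coefficient of $y^{2j}$ in $G$. At $e=0$ we have $\partial_e^j\av{G}=(2j-1)!!\,[G]_j$. We also have
\[
F((yF)')^2=F^3+\tfrac23\,y(F^3)'+y^2FF'^2,\qquad y^2F^2(yF)'=\tfrac13(y^3F^3)'.
\]
It follows that
\begin{align}
W_0^{(j+1)}(0)&=(2j-1)!!\,[1/F]_j,\label{w0}\\
W_2^{(j-1)}(0)&=-\frac{(2j+1)!!}{24}\,[F]_j,\label{w2}\\
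W_4^{(j-3)}(0)&=\frac{(2j-1)!!}{5760}\left\{\frac{21+8j-20j^2}{3}\,[F^3]_j+12\,[y^2FF'^2]_j\right\}.\label{w4}
\end{align}

Assign degree one to both $e$ and $h$. The solution of (\ref{bs}) is a power series in $h(n+\frac12)$ and $h^2$, so each order in $h$ is a polynomial in $n$. Agreement through $\mu^{2r}$ says that, up to degree $r+1$, this series differs from the polymer series by an $n$-independent shift $c=c_2h^2+c_4h^4+\ldots$\,. Since $W=e+\text{(higher degree)}$, this is equivalent to
\[
W(e,h)=W^P(e-c,h)\quad\text{up to degree } r+1 .
\]
The coefficients of $h^0$, $h^2$ and $h^4$ give
\begin{align}
W_0&=W_0^P+{\cal O}(e^{r+2}),\label{c0}\\
W_2&=W_2^P-c_2\,(W_0^{P})'+{\cal O}(e^{r}),\label{c2}\\
R\equiv W_4-W_4^P+c_2(W_2^{P})'-\tfrac12c_2^2(W_0^{P})''&=-c_4\,(W_0^{P})'+{\cal O}(e^{r-2}).\label{c4}
\end{align}
The last condition is empty for $r\le2$, and there are no further conditions for $r\le4$.

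Write $F=A+B$ with $A$ even and $B$ odd, and put $D=A-\Phi$. The even part of $1/F$ is $A/(A^2-B^2)$. By (\ref{w0}), condition (\ref{c0}) is therefore
\begin{equation}\label{BAD}
B^2=AD+{\cal O}(z^{r+1}).
\end{equation}
By (\ref{w2}), condition (\ref{c2}) is $(2j+1)(2j+3)[D]_{j+1}=24c_2[1/\Phi]_j$ for $0\le j<r$. This says that $D=8c_2\Gamma+{\cal O}(z^{r+1})$, where
\begin{equation}\label{gamma}
\Gamma=\frac3y\int_0^y u\arcsin u\,du=z+\frac{z^2}{10}+\frac{9z^3}{280}+\frac{5z^4}{336}+\frac{35z^5}{4224}+\ldots\,.
\end{equation}
The coefficient of $z$ in (\ref{BAD}) then gives $c_2=s/8$. For $a\neq0$ we can take the square root in (\ref{BAD}). Conditions (\ref{c0}) and (\ref{c2}) are thus equivalent to $F=F_s+{\cal O}(y^{2r+1})$, where
\begin{equation}\label{best}
F_s(y)=\Phi+s\Gamma-\operatorname{sgn}(ay)\sqrt{s\Gamma\,(\Phi+s\Gamma)},\qquad |y|<1 .
\end{equation}
This function is analytic because $\Gamma/y^2$ is analytic and positive. It obeys $A^2-B^2=A\Phi>0$ with $A>0$, so it is positive and satisfies the gas condition (\ref{shear}) exactly.

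Condition (\ref{c4}) involves $F$ only through order $y^{2r}$, so it is enough to examine it for $F=F_s$. Let a dot denote $z\,d/dz$. Using $B^2=AD$, the even parts of $F^3$ and $y^2FF'^2$ are
\[
A^2(A+3D)\qquad\text{and}\qquad(4A+5D)\dot A^2+6A\dot A\dot D+A^2\dot D^2/D .
\]
We insert $A=\Phi+s\Gamma$ and $D=s\Gamma$ and subtract the polymer values, which are those at $s=0$. What remains is, respectively,
\begin{align}
C&=6s\,\Phi^2\Gamma+9s^2\Phi\Gamma^2+4s^3\Gamma^3,\\
M&=s\Big(9\Gamma\dot\Phi^2+14\Phi\dot\Phi\dot\Gamma+\frac{\Phi^2\dot\Gamma^2}{\Gamma}\Big)+12s^2\big(\Phi\dot\Gamma^2+2\Gamma\dot\Phi\dot\Gamma\big)+16s^3\Gamma\dot\Gamma^2 .
\end{align}
With $\Phi=\sqrt{1-z}$ and (\ref{gamma}), the coefficients that we need are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
j&[C]_j&[M]_j\\ \hline
3&-\frac{57}{140}s-\frac{27}{10}s^2+4s^3&\frac{1009}{1400}s-\frac{66}{5}s^2+16s^3\\
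4&-\frac{29}{280}s-\frac{1899}{1400}s^2+\frac65s^3&\frac{73303}{42000}s-\frac{3747}{350}s^2+8s^3\\
5&-\frac{195}{4928}s-\frac{2229}{2800}s^2+\frac{177}{350}s^3&\left(\frac{105}{1408}+\frac{744623}{367500}\right)s-\frac{6257}{700}s^2+\frac{122}{25}s^3
\end{array}
\]
By (\ref{w0}), the first four derivatives of $W_0^P$ at $e=0$ are $1,\frac12,\frac98,\frac{75}{16}$. By (\ref{w2}), the first three derivatives of $W_2^P$ are $\frac5{64},\frac{35}{128},\frac{1575}{1024}$. Equation (\ref{w4}) and $c_2=s/8$ now give
\begin{align}
R(0)&=\tfrac1{384}\big(12[M]_3-45[C]_3\big)+\tfrac{5}{512}s-\tfrac1{256}s^2\nonumber\\
&=\tfrac2{25}s-\tfrac1{10}s^2+\tfrac1{32}s^3,\\
R'(0)&=\tfrac7{384}\big(12[M]_4-89[C]_4\big)+\tfrac{35}{1024}s-\tfrac9{1024}s^2\nonumber\\
&=\tfrac{73}{125}s-\tfrac3{20}s^2-\tfrac{63}{320}s^3,\\
R''(0)&=\tfrac{63}{384}\big(12[M]_5-\tfrac{439}3[C]_5\big)+\tfrac{1575}{8192}s-\tfrac{75}{2048}s^2\nonumber\\
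&=\tfrac{92367}{17500}s+\tfrac{591}{400}s^2-\tfrac{3243}{1280}s^3 .
\end{align}
For $r=3$, condition (\ref{c4}) merely fixes $c_4=-R(0)$. For $r=4$ it also requires $\Omega_1=0$, and for $r=5$ it requires $\Omega_1=\Omega_2=0$, where
\begin{align}
\Omega_1&=R'(0)-\tfrac12R(0)=\frac{s}{2000}\,(1088-200s-425s^2),\\
\Omega_2&=R''(0)-\tfrac98R(0)=s\left(\frac{22698}{4375}+\frac{159}{100}s-\frac{411}{160}s^2\right).
\end{align}
The only positive zero of $\Omega_1$ is $s_*=4(\sqrt{1181}-5)/85\approx1.382$. Since $s_*^2<2$ and $22698/4375>411/80$, we have $\Omega_2(s_*)>0$. This proves the following.

\begin{result}\label{r2}
Let $a\neq0$.
\begin{enumerate}
\item[(i)] For $r\le3$, an algebra agrees with the polymer oscillator through order $\mu^{2r}$ if and only if $F=F_s+{\cal O}(y^{2r+1})$. Every value of $a/\mu$ is allowed.
\item[(ii)] It agrees through order $\mu^8$ if and only if $F=F_s+{\cal O}(y^9)$ and
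\begin{equation}\label{magic}
\frac{a^2}{\mu^2}=\frac{\sqrt{1181}-5}{85},\qquad\text{that is,}\quad |a|\approx0.588\,\mu .
\end{equation}
\item[(iii)] No algebra agrees through order $\mu^{10}$.
\end{enumerate}
\end{result}

For $F=F_s$, the unmatched part of $W$ is $h^4(\Omega_1e+\frac12\Omega_2e^2+\ldots)$. Hence $\delta_n=-\omega h^4\Omega_1n+{\cal O}(h^5)$ in general, while at $s=s_*$
\begin{equation}
\delta_n=-\tfrac12\,\omega h^5\,\Omega_2(s_*)\,n(n+1)+{\cal O}(h^6).
\end{equation}
The thermodynamic series follow, as in \cite{ms,poly}, by expanding $Z=\sum_ne^{-\beta E_n}$ term by term. At $s=s_*$ the entropy of ${\cal N}$ oscillators is
\begin{equation}
S=S^P+{\cal N}k_B\,\Omega_2(s_*)\left(\frac{m\omega\mu^2}{4}\right)^{5}\frac{(\beta\omega)^2e^{\beta\omega}(e^{\beta\omega}+1)}{(e^{\beta\omega}-1)^3}+\ldots,
\end{equation}
so $S$ and $C_V=-\beta\,\partial S/\partial\beta$ first differ from their polymer values at order $\mu^{10}$.

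For comparison, the algebra $f=1-ap$ used for the oscillator in \cite{ms} agrees through order $\mu^2$ when $\mu^2=8a^2$. It fails at order $\mu^4$, because $[1/F]_2=\frac14$ while $[1/\Phi]_2=\frac38$. The full algebra (\ref{mup}) has $[1/F]_1=0$ and fails already at order $\mu^2$, in line with the cancellation found in \cite{bdm}. That the orders $h^0$ and $h^2$ determine the Taylor series of an asymmetric well is due to Colin de Verdi\`ere and Guillemin \cite{cg}. They use absolute energies, which reveal $a^2$ at once through $c_2$. Excitation energies leave $c_2$ free, and this is why the $h^4$ term decides our problem. Dorignac \cite{dorignac} used that term to compare sheared parabolic wells with the ordinary oscillator.

\medskip
Result \ref{r2} concerns one function $F$ that serves all frequencies. We now fix $m$, $\omega$ and $\mu$, and look for exact agreement. Equation (\ref{schr}) is $-\psi''+Q\psi=\lambda\psi$ with $Q=y^2/h^2$ and $\lambda=2e/h^2$. For a $\pi$-periodic $Q$, the eigenvalues in the sector $\theta$ are the roots of $\Delta(\lambda)=2\cos\theta$, where $\Delta$ is Hill's discriminant. Many potentials share the discriminant of $Q^P=\sin^2q/h^2$, but most of them do not come from an algebra (\ref{alg}). We need a single well with
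\begin{equation}\label{need}
Q(0)=Q'(0)=0,\qquad Q''(0)=2/h^2,\qquad Q'''(0)\neq0 .
\end{equation}

Let $[\lambda_j^-,\lambda_j^+]$ be the $j$-th gap, and let $\nu_j(q)$ be the $j$-th Dirichlet eigenvalue on $[q,q+\pi]$, which lies in that gap. We write $\nu_j=\nu_j(0)$ and use three standard facts.
\begin{enumerate}
\item[(H1)] All gaps of $Q^P$ are open, and their lengths decay faster than any power of $j$. The eigenvalue $\nu_j^P=j^2+{\cal O}(1)$ is the upper edge of the gap for odd $j$ and the lower edge for even $j$ \cite{dlmf,trub}.
\item[(H2)] The smooth potentials with the discriminant of $Q^P$ form, in the $C^\infty$ topology, a product of circles. The $j$-th circle consists of the pairs $(\nu_j,\zeta_j)$ with $\nu_j$ in the $j$-th gap and $\zeta_j^2=\Delta(\nu_j)^2-4$ \cite{mt}.
\item[(H3)] For these potentials $\nu_j'(0)=\zeta_j/\Pi'(\nu_j)$, with a suitable sign convention for $\zeta_j$. Here $\Pi(\lambda)=\pi\prod_j(\nu_j-\lambda)/j^2$ and $|\Pi'(\nu_j)|\sim\pi/2j^2$. If $\lambda_0$ is the bottom of the spectrum, the trace formulas
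\begin{align*}
Q(q)&=\lambda_0+\sum_j\big[\lambda_j^-+\lambda_j^+-2\nu_j(q)\big],\\
Q(q)^2-\tfrac12Q''(q)&=\lambda_0^2+\sum_j\big[(\lambda_j^-)^2+(\lambda_j^+)^2-2\nu_j(q)^2\big]
\end{align*}
hold and may be differentiated term by term \cite{mvm,mt,trub}.
\end{enumerate}

We move the points on the four circles $j\in K=\{1,l,l+1,l+2\}$, with $l$ large, and leave the others at their polymer positions. Then $\nu_j'(0)=0$ for $j\notin K$. The gaps are open, so $\Delta'(\nu_j^P)\neq0$. The numbers $u_j=\nu_j'(0)$, $j\in K$, are therefore analytic coordinates near the polymer point $u=0$, and
\begin{equation}\label{local}
\nu_j-\nu_j^P=\frac{u_j^2}{2w_j}+{\cal O}(|u|^3),\qquad w_j=\frac{\Delta\,\Delta'}{(\Pi^{P\,\prime})^2}\bigg|_{\lambda=\nu_j^P}.
\end{equation}
By (H1), $w_j$ has the sign $(-1)^j$. It decays faster than any power of $j$, because $\Delta'$ has a zero in each gap and $\Delta''$ is bounded for $\lambda\ge\lambda_0$.

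Subtracting the trace formulas for $Q^P$ from those for $Q$, we see that the three equalities in (\ref{need}) are equivalent to
\begin{equation}\label{three}
\sum_{j\in K}u_j=0,\qquad\sum_{j\in K}(\nu_j-\nu_j^P)=0,\qquad\sum_{j\in K}\big(\nu_j^2-(\nu_j^{P})^2\big)=0 .
\end{equation}
When these hold, $Q'''(0)=8\sum_K\nu_ju_j$. We solve the first equation for $u_1$. For $j=l,l+1,l+2$ we put $u_j=\epsilon\sqrt{|w_j|}\,v_j$, with $v_{l+1}=1$. After division by $\epsilon^2$ the other two equations are analytic at $\epsilon=0$, where by (\ref{local}) they are equivalent to
\begin{gather}
v_l^2-1+v_{l+2}^2+\rho=0,\nonumber\\
\frac{\nu_l^P-\nu_{l+1}^P}{2l}\,v_l^2+\frac{\nu_{l+2}^P-\nu_{l+1}^P}{2l}\,v_{l+2}^2+\frac{\nu_1^P-\nu_{l+1}^P}{2l}\,\rho=0 .\label{limit}
\end{gather}
Here $\rho=(-1)^lw_1^{-1}\big(\sum_{j=l}^{l+2}\sqrt{|w_j|}\,v_j\big)^2$. As $l\to\infty$, these quadratic equations converge coefficientwise to
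\[
v_l^2+v_{l+2}^2=1,\qquad v_{l+2}^2-v_l^2=0 ,
\]
which have the solution $v_l=v_{l+2}=1/\sqrt2$ with non-zero Jacobian. By the implicit function theorem, (\ref{limit}) has a positive solution with non-zero Jacobian for every large $l$. Fix such an $l$. A second application of the theorem solves (\ref{three}) for all small $\epsilon$, with positive $v_j$. For $\epsilon\neq0$,
\begin{equation}
Q'''(0)=8\epsilon\sum_{j=l}^{l+2}(\nu_j-\nu_1)\sqrt{|w_j|}\,v_j\neq0 ,
\end{equation}
since every term of the sum is positive. Thus (\ref{need}) holds.

By (H2), $Q\to Q^P$ in $C^2$ as $\epsilon\to0$. For small $\epsilon$, the only critical points of $Q$ in a period are therefore the minimum at $0$ and a maximum at some $q_+$ near $\pi/2$. On $(q_+-\pi,q_+)$ the function $y=h\operatorname{sgn}(q)\sqrt{Q}$ is smooth, with positive derivative. Then $F=dy/dq$, regarded as a function of $y$, defines an algebra with $F(0)=1$ and $F'(0)=h^2Q'''(0)/6\neq0$. Different values of $\epsilon$ give different algebras.

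\begin{result}\label{r3}
For any $m$, $\omega$ and $\mu$ there is a continuum of algebras with $a\neq0$ whose oscillator of frequency $\omega$ has exactly the polymer spectrum, ground state included, in every sector $\theta$. Its free energy, entropy, internal energy and heat capacity equal the polymer ones at all temperatures.
\end{result}

\section*{Two Harmonic Oscillators}
To see whether one algebra can do this at two frequencies, we study the partition function at high temperature. Consider a lattice realization and extend $T$ periodically. Let $T_j$ be its Fourier coefficients, and let a bar denote the average over a period. The Feynman--Kac formula \cite{fk} gives
\begin{equation}\label{fkf}
Z=\frac{\Lambda}{\sqrt{2\pi m\omega^2\beta}}\left[\mathbb E\,e^{-\beta Y}+{\cal O}(e^{-{\rm const}/\beta})\right],\qquad Y=\int_0^1T\big(k+\omega\sqrt{m\beta}\,\xi_t\big)\,dt .
\end{equation}
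Here $k$ is uniformly distributed over a period and $\xi_t$ is a standard Brownian bridge. Paths that wind around the circle carry all the dependence on $\theta$. They are absorbed in the error term because $T\ge0$. For unbounded $T$ the formula follows by truncation and monotone convergence.

As $\beta\to0$ we have $Y\to T(k)$ almost surely, and translation invariance gives $\mathbb E\,Y=\overline T$. An increment of the bridge over a time $t$ has variance $t(1-t)$. For square-integrable $T$ this implies
\[
\mathbb E\,Y^2=\sum_j|T_j|^2\int_0^1\exp\Big[-\tfrac12m\omega^2\beta\,(2\pi j/\Lambda)^2\,t(1-t)\Big]dt .
\]
By monotone convergence,
\begin{equation}\label{var}
\lim_{\beta\to0}\frac{\overline{T^2}-\mathbb E\,Y^2}{\beta}=\frac{m\omega^2}{12}\,\overline{v^2},\qquad\overline{v^2}\equiv\Big(\frac{2\pi}{\Lambda}\Big)^2\sum_jj^2|T_j|^2\le\infty .
\end{equation}
If $\overline{v^2}$ is finite, it is the mean square of the group velocity $T'(k)$, and $T$ is bounded. The cumulant expansion of (\ref{fkf}) then gives the Wigner--Kirkwood form
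\begin{equation}\label{wk}
\ln Z=\ln\frac{\Lambda}{\sqrt{2\pi m\omega^2\beta}}-\beta\overline T+\frac{\beta^2}{2}\sigma^2-\beta^3\left(\frac{\kappa}{6}+\frac{m\omega^2}{24}\,\overline{v^2}\right)+o(\beta^3),
\end{equation}
where $\sigma^2$ and $\kappa$ are the second and third central moments of $T$. In particular this holds for the polymer theory, where $\Lambda=2\pi/\mu$ and $\overline{v^2}=\mu^2\sigma^2$.

Now take any algebra, in either realization, and suppose that its oscillator has the excitation energies of some polymer sector. Then $Z=e^{-\beta(E_0-E_0^P)}Z^P$, so that
\begin{equation}\label{target}
Z=\frac{2\pi/\mu}{\sqrt{2\pi m\omega^2\beta}}\left[1-g_1\beta+g_2\beta^2+{\cal O}(\beta^3)\right]
\end{equation}
for some constants $g_1$ and $g_2$.

We first exclude the Dirichlet realization. With $T=0$, a Dirichlet interval of length $\Lambda'$ has the partition function
\[
Z_0(\Lambda')=\frac{\Lambda'}{\sqrt{2\pi m\omega^2\beta}}-\frac12+o(1).
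\]
For each compact subinterval of $(k_-,k_+)$, of length $\Lambda'$, the min-max principle gives $Z\ge e^{-\beta\max T}Z_0(\Lambda')$, with the maximum taken on that subinterval. By (\ref{target}), $\Lambda\le2\pi/\mu$. But $T\ge0$ then gives $Z\le Z_0(2\pi/\mu)$. This contradicts (\ref{target}), which has no constant term.

The realization is therefore a lattice one. Since $\mathbb E\,e^{-\beta Y}\to1$, equations (\ref{fkf}) and (\ref{target}) give $\Lambda=2\pi/\mu$. To show that $\overline{v^2}$ is finite we use
\begin{equation}
0\le\frac{1-e^{-\beta Y}}{\beta}\le Y,\qquad0\le\frac{e^{-\beta Y}-1+\beta Y}{\beta^2}\le\frac{Y^2}{2}.
\end{equation}
By Fatou's lemma, the first pair of inequalities shows that $\overline T$ is finite and equals $g_1$. The expectation of the second quotient is then $g_2+{\cal O}(\beta)$. Fatou's lemma gives $\overline{T^2}\le2g_2$, and the upper bound gives $\mathbb E\,Y^2\ge2g_2-{\cal O}(\beta)$. Hence $\overline{T^2}-\mathbb E\,Y^2\le{\cal O}(\beta)$, and (\ref{var}) shows that $\overline{v^2}<\infty$. (The idea of deducing regularity from a heat trace appears in \cite{sz}.)

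We may now compare (\ref{wk}) with its polymer counterpart. The terms in $\beta^2$ and $\beta^3$ give
\begin{equation}\label{inv}
\sigma^2=\sigma_P^2,\qquad4\kappa+m\omega^2\,\overline{v^2}=4\kappa_P+m\omega^2\mu^2\sigma_P^2 .
\end{equation}
None of $\sigma$, $\kappa$ and $\overline{v^2}$ depends on $\omega$. If (\ref{inv}) holds at two frequencies, then $\overline{v^2}=\mu^2\sigma^2$. The same follows from one frequency together with (\ref{shear}), since (\ref{shear}) fixes the distribution of $T$ and hence $\kappa$. In either case
\begin{equation}
0=\overline{v^2}-\mu^2\sigma^2=\mu^2\sum_{j\neq0}(j^2-1)\,|T_j|^2 .
\end{equation}
This is the equality case of Wirtinger's inequality: only $T_0$ and $T_{\pm1}$ survive. The conditions $T(0)=T'(0)=0$ and $T''(0)=1/m$ give $T=(1-\cos\mu k)/m\mu^2$. Since $T$ is monotone on each side of the origin, $k_\pm=\pm\pi/\mu$, and so $f=f_P$.

\begin{result}\label{r4}
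No Dirichlet realization has the excitation energies of a polymer oscillator, even at one frequency. If a lattice realization has them at two different frequencies, or has them at one frequency and also reproduces the polymer ideal gas, then $f=f_P$.
\end{result}

The inverse theorem of \cite{cg} needs the spectrum along the whole limit $h\to0$ and recovers a Taylor series. For the polymer oscillator, two arbitrary values of $h$ determine the entire function $f$, even when the ground state energies are unknown. By Result \ref{r3}, the number two cannot be lowered.

\section*{Anharmonic Oscillator}
Finally we ask why the linear term is so well hidden in the box and the harmonic oscillator. Let $V$ be a confining polynomial. We use second-order Rayleigh--Schr\"odinger perturbation theory, counting $b$ as of order $a^2$. Solving $dp/dk=f(p)$ gives
\begin{equation}
p^2=k^2-ak^3+\frac{7a^2+8b}{12}\,k^4+\ldots,\qquad k=-i\frac{d}{dx}.
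\end{equation}
An unperturbed eigenfunction $\psi$ is real and obeys $k^2\psi=G\psi$, with $G=2m(E-V)$. Thus $\langle k^3\rangle=0$ and $\langle k^4\rangle=\langle G^2\rangle$. The first correction to $\psi$ is $-a\psi_1$, where $(k^2-G)\psi_1=-k^3\psi=i(G\psi)'$. Substitution shows that a solution is
\[
\psi_1=i\left(\chi\psi+\tfrac12\psi'\right),\qquad\chi'=-\tfrac12G .
\]
Integrating by parts,
\begin{align}
\langle k^3\psi|\psi_1\rangle&=\int G\psi\left(\chi\psi+\tfrac12\psi'\right)'dx=-\langle G^2\rangle-\frac14\int G\psi'^2\,dx\nonumber\\
&=-\frac54\langle G^2\rangle-\frac18\langle G''\rangle .
\end{align}
The energy shift obeys $2m\,\delta E=a^2\langle k^3\psi|\psi_1\rangle+\frac1{12}(7a^2+8b)\langle k^4\rangle$, so
\begin{equation}\label{darwin}
\delta E_n=\frac{b-a^2}{3m}\,\langle k^4\rangle_n+\frac{a^2}{8}\,\langle V''\rangle_n .
\end{equation}
The polymer theory has $a=0$ and $b=-\mu^2/8$. Matching either its gas or its harmonic oscillator at order $\mu^2$ requires $b-a^2=-\mu^2/8$. The remaining difference is $a^2\langle V''\rangle_n/8$, which has the form of a Darwin term. It is absent for free motion and is the same for all levels of a harmonic oscillator. For $V=m\omega^2x^2/2+\gamma x^4$, however,
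\begin{equation}
\delta_n=\frac{3a^2\gamma}{2m\omega}\,n+\ldots
\end{equation}
to first order in $\gamma$. A weak anharmonicity therefore exposes the linear term already at order $\mu^2$.

\section*{Discussion}
We have answered the question raised in \cite{ms} for one-dimensional algebras $[x,p]=if(p)$ with the standard Hamiltonian and Dirichlet or lattice boundary conditions. The resemblance to Polymer Quantization can be much closer than the second order found there. The algebra (\ref{best}) with the ratio (\ref{magic}) has a linear term comparable to the polymer length. It nevertheless gives the polymer gas exactly, and the entropy and heat capacity of every polymer oscillator through order $\mu^8$. No algebra with a linear term reaches the next order. At a single frequency the agreement can even be exact, although the algebras of Result \ref{r3} are tuned to that frequency and our construction gives them only for small $a$.

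None of these coincidences is an equivalence of theories. Two oscillators, or one oscillator and the gas, leave only the polymer algebra, which has no linear term. This exact statement uses the whole spectrum, including energies above the polymer scale. At low energies, equation (\ref{darwin}) shows that anharmonic systems are the natural place to separate the two frameworks. We have not treated higher dimensions, where the MUP contains $|\mathbf p|$ and the polymer lattice breaks rotational symmetry.

\begin{thebibliography}{99}
\bibitem{mead} C.A. Mead, Phys. Rev. 135 (1964) B849.
\bibitem{kempf} A. Kempf, G. Mangano, R.B. Mann, Phys. Rev. D 52 (1995) 1108.
\bibitem{adv} A.F. Ali, S. Das, E.C. Vagenas, Phys. Lett. B 678 (2009) 497.
\bibitem{asht} A. Ashtekar, S. Fairhurst, J.L. Willis, Class. Quantum Grav. 20 (2003) 1031.
\bibitem{poly} G. Chac\'on-Acosta, E. Manrique, L. Dagdug, H.A. Morales-T\'ecotl, SIGMA 7 (2011) 110, arXiv:1109.0803.
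\bibitem{gas} M.A. Gorji, K. Nozari, B. Vakili, Thermostatistics of the polymeric ideal gas, arXiv:1408.1725.
\bibitem{ms} B. Majumder, S. Sen, Do the Modified Uncertainty Principle and Polymer Quantization predict same physics?, arXiv:1207.6459.
\bibitem{hhs} G.M. Hossain, V. Husain, S.S. Seahra, Class. Quantum Grav. 27 (2010) 165013.
\bibitem{gnv} M.A. Gorji, K. Nozari, B. Vakili, Class. Quantum Grav. 32 (2015) 155007, arXiv:1506.03375.
\bibitem{bv} P. Bargue\~no, E.C. Vagenas, Semiclassical corrections to black hole entropy and the generalized uncertainty principle, arXiv:1501.03256.
\bibitem{bgm} G. Barca, E. Giovannetti, G. Montani, PQM and the GUP: implications of lattice dynamics and minimal uncertainties in quantum mechanics and cosmology, arXiv:2203.05398.
\bibitem{sb} S. Segreto, M. Bruno, Unitary equivalence in Generalized Uncertainty Principle theories, arXiv:2509.05477.
\bibitem{bdm} P. Bosso, S. Das, R.B. Mann, Phys. Rev. D 96 (2017) 066008; P. Bosso, arXiv:1709.04947, Sec. 4.1.2.
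\bibitem{hsw} V. Husain, S.S. Seahra, E.J. Webster, High energy modifications of blackbody radiation and dimensional reduction, arXiv:1305.2814.
\bibitem{bpw} P. Bosso, L. Petruzziello, F. Wagner, The minimal length: a cut-off in disguise?, arXiv:2302.04564.
\bibitem{fityo} T. Fityo, Statistical physics in deformed spaces with minimal length, arXiv:0712.0891.
\bibitem{dorignac} J. Dorignac, On the quantum spectrum of isochronous potentials, arXiv:quant-ph/0504074.
\bibitem{asorey} M. Asorey, J.F. Cari\~nena, G. Marmo, A. Perelomov, Isoperiodic classical systems and their quantum counterparts, arXiv:0707.4465.
\bibitem{simon} B. Simon, Ann. Inst. H. Poincar\'e A 38 (1983) 295.
\bibitem{sjo} J. Sj\"ostrand, Asymptotic Anal. 6 (1992) 29.
\bibitem{cdv} Y. Colin de Verdi\`ere, Bohr--Sommerfeld rules to all orders, Ann. Henri Poincar\'e 6 (2005) 925.
\bibitem{cg} Y. Colin de Verdi\`ere, V. Guillemin, A semi-classical inverse problem I: Taylor expansions, arXiv:0802.1605.
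\bibitem{dlmf} NIST Digital Library of Mathematical Functions, Sec. 28.2.
\bibitem{trub} E. Trubowitz, Comm. Pure Appl. Math. 30 (1977) 321.
\bibitem{mt} H.P. McKean, E. Trubowitz, Comm. Pure Appl. Math. 29 (1976) 143.
\bibitem{mvm} H.P. McKean, P. van Moerbeke, Invent. Math. 30 (1975) 217.
\bibitem{fk} B. Simon, Functional Integration and Quantum Physics, Academic Press, New York, 1979.
\bibitem{sz} H.F. Smith, M. Zworski, Ann. Inst. Fourier 66 (2016) 455.
\end{thebibliography}

\end{document}
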